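\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FRAC}{\mathrm{FRAC}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\area}{\mathcal{A}}
\newcommand{\hmax}{h_{\max}}
\newcommand{\hw}{\hat w}
\newcommand{\hh}{\hat h}

\title{Linear Time 2-Approximations for Clusters and Strips of Arbitrary Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Multiple Cluster Scheduling and Multiple Strip Packing with $n$ jobs or rectangles and $N$ clusters or strips.
A ratio below $2$ is NP-hard to achieve for either problem.
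Jansen and Rau reached the ratio $2$ in linear time under two assumptions: all clusters have the same size, and there are at least three of them.
We remove both assumptions.
For each of the two problems, we give a deterministic $2$-approximation with running time $\Oh(n+N)$ for every $N\ge1$ and arbitrary sizes.
For clusters of different sizes, the previous $2$-approximation needs time $\Omega(n^{256})$ in the worst case.
For strips of different widths, we know of no earlier $2$-approximation.
The case of two identical clusters or strips answers a question of Jansen and Rau.

The same method yields a linear time approximation scheme with guarantee $(1+\eps)\OPT+\hmax$, again for arbitrary sizes.
The constants in the running times are very large, so the results are of a theoretical nature.
\end{abstract}

\section{Introduction}

In Multiple Cluster Scheduling (MCS), $n$ parallel jobs have to be executed on $N$ clusters.
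Cluster $i$ has $W_i\in\mathbb N$ machines.
Job $j$ needs $w(j)\in\mathbb N$ machines of a single cluster for an uninterrupted period of length $h(j)\in\mathbb N$.
At no time may the running jobs of a cluster need more machines than it has, and the makespan is to be minimized.
In Multiple Strip Packing (MSP), the machines of a job must in addition be contiguous.
Equivalently, rectangles of width $w(j)$ and height $h(j)$ are placed without overlap or rotation into strips of widths $W_1,\dots,W_N$, and the largest height used is to be minimized.
For $N=1$, these are the problems Parallel Task Scheduling and Strip Packing.

We use the language of packing for both problems and speak of \emph{items}, \emph{strips} and \emph{levels} (points in time).
A \emph{packing} is a feasible solution in the sense of the problem under consideration, and $\OPT$ is the optimal height for that problem.
Every packing for MSP is also one for MCS.
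We allow rational coordinates, since rounding all coordinates down preserves feasibility.
We write $\hmax$ for the largest height of an item and $\area(J)$ for the total area of a set $J$ of items.
The strips are numbered so that $W_1\ge\dots\ge W_N$, but the input need not be sorted.
All items have width at most $W_1$.
The running time counts arithmetic operations (including rounding), comparisons and array accesses.

Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm has a ratio below $2$, even for identical strips~\cite{Zhuk}.
For identical strips and $N\ge3$, Jansen and Rau~\cite{JR} attain the ratio $2$ in time $\Oh(n)$.
For $N\le2$, they need time $\Oh(n\log n)$ for MCS and $\Oh(n\log^2n/\log\log n)$ for MSP, and they ask whether linear time is possible for $N=2$.
Their method concatenates all strips into one long strip, so it depends on the widths being equal.
For clusters of different sizes, the ratio $2$ was obtained by Jansen and Trystram~\cite{JT}, with a worst case running time of $\Omega(n^{256})$ (see~\cite{JR}).
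We show that linear time suffices in all of these cases.

\begin{theorem}\label{thm:main}
For each of the problems MCS and MSP, there is a deterministic algorithm with approximation ratio $2$ and running time $\Oh(n+N)$, for every $N\ge1$ and arbitrary widths $W_1,\dots,W_N$.
\end{theorem}

At most $n$ strips are ever used, so we can keep the $n$ widest and assume $N\le n$.
In particular, we obtain the following.

\begin{corollary}
For identical strips and every $N\ge 1$, both problems have a $2$-approximation with running time $\Oh(n)$.
This includes Strip Packing and Parallel Task Scheduling.
\end{corollary}

The asymptotic approximation scheme (AEPTAS) of~\cite{JR} extends to arbitrary widths as well.

\begin{theorem}\label{thm:aeptas}
For each of the problems MCS and MSP with arbitrary widths and every $\eps>0$, a packing of height at most $(1+\eps)\OPT+\hmax$ can be computed in time $\Oh_\eps(n+N)$.
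\end{theorem}

Both the ratio and the order of the running time in Theorem~\ref{thm:main} are optimal for the general problems, the former assuming $\mathrm P\neq\mathrm{NP}$.
Under the same assumption, the coefficient of $\hmax$ in Theorem~\ref{thm:aeptas} cannot be lowered, since this would give a ratio below~$2$.
We do not improve the hidden constants.
As in~\cite{JR}, they are far too large for an implementation.

\subsection{Related Work}

Table~\ref{tab:results} lists the results closest to ours.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|p{0.34\textwidth}|l}
Problem & Widths & Ratio & Remarks & Source\\ \hline
MCS, MSP & equal & $2+\eps$ & & \cite{YHZ}\\
MSP & equal & $2$ & time $\Omega(n^{256})$ & \cite{BDJOT}\\
MCS, MSP & equal & $2$ & time $\Oh(n)$ if $N\ge3$ & \cite{JR}\\
MCS & equal & $7/3$ & small constants & \cite{BDTJR}\\
MCS & equal & $9/4$ & $\Oh(n\log n)$, small constants & \cite{EJOP}\\
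MCS & equal & $2+\Oh(1/N)$ & $\Oh(n\log n)$, small constants & \cite{EJOP}\\ \hline
MCS & arbitrary & $3$ & non-clairvoyant & \cite{STY}\\
MCS & arbitrary & $2+\eps$ & & \cite{DJRT}\\
MCS & arbitrary & $2$ & time $\Omega(n^{256})$ & \cite{JT}\\ \hline
MCS, MSP & arbitrary & $2$ & time $\Oh(n+N)$, all $N$ & This paper\\
MCS, MSP & arbitrary & AEPTAS & linear time, additive term $\hmax$ & This paper
\end{tabular}
\caption{Approximation algorithms for MCS and MSP.}
\label{tab:results}
\end{table}

The recent algorithms of Edler, Jansen, Ohnesorge and Pirotton~\cite{EJOP} are practical, but they concern identical clusters and do not reach the ratio $2$ for all $N$.
Asymptotic schemes with a larger additive term are due to Bougeret et al.~\cite{BDJRT}.
For a single strip, the classical $2$-approximations of Steinberg~\cite{Steinberg} and Schiermeyer~\cite{Schiermeyer} need superlinear time.
In this case the lower bound is only $3/2$, and slower algorithms achieve $5/3+\eps$ for Strip Packing~\cite{HJPS} and $3/2+\eps$ for Parallel Task Scheduling~\cite{Jansen}.

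We use several known ideas.
Cutting a long packing into segments and pairing the rows of cut items is the partitioning technique of~\cite{JR}.
Treating a constant number of widest clusters by enumeration, and the others in groups by a linear program, follows~\cite{DJRT,JT}.
Making room for a thin column in an almost optimal packing goes back to Harren and van Stee~\cite{HS} and Harren et al.~\cite{HJPS}.
Rounding by rank is due to Fernandez de la Vega and Lueker~\cite{VL}, and our rounding of the linear program is that of Shmoys and Tardos~\cite{ST}.
The results quoted without proof are stated where they are used.

There are two new ingredients.
The first is a repacking which absorbs all rounding errors in the two widest strips, whatever their widths are, without exceeding $2\OPT$.
The second is an exchange argument which shows that only a constant number of items of each approximate shape have to be considered individually.
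It reduces all enumeration to time $(\log n)^{\Oh(1)}$.

\subsection*{Organization of this Paper}

Our algorithms first compute an intermediate solution, which we call a draft.
In Section~\ref{sec:repack}, we define drafts and turn a draft into a $2$-approximation.
In Section~\ref{sec:draft}, we find a draft in linear time, which completes the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:aeptas} is proved in Section~\ref{sec:aeptas}.
All arguments apply to both problems unless we distinguish between them.

\section{Repacking Technique}\label{sec:repack}

A \emph{row} is a set of items placed side by side on a common level, and a \emph{stack} is a set of items placed on top of each other.
An item \emph{crosses} a level if it starts below and ends above it.
The items that cross one level of a strip fit into a row of that strip.

Let $\rho\in(0,1/10]$ and $\eps>0$ be constants, and let $L\ge2/\rho$ and $K\ge2$ be constant integers.
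We call the $K$ widest strips \emph{leading} (all strips, if $N\le K$).
The other strips are divided, from wide to narrow, into \emph{groups} of sizes
\[
L_1=L,\qquad L_{g+1}=\lfloor(1+\rho)L_g\rfloor ,
\]
where the last group may be incomplete.
Let $V_g$ be the largest width in group $g$.
The sizes grow geometrically, so there are $\Oh(\log n)$ groups, and repeated selection~\cite{BFPRT} finds them in time $\Oh(N)$.

Put $W_2=0$ if $N=1$.
Let $H$ be the total height of the items wider than $\max\{W_1/2,W_2\}$, and let $F$ be the total height of the items wider than $\max\{0.9W_1,W_2\}$.
These items fit only into strip~$1$, and no two of them can share a level.
Hence $F\le H\le\OPT$.

\begin{definition}
A \emph{draft} consists of a number $T$ with $\max\{\hmax,H\}\le T\le\OPT$ and a partition of the items into a set $I_i$ for each leading strip $i$, a set $J_g$ for each group $g$, and a set $R$ of \emph{residual} items, with the following properties.
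\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item Each $I_i$ comes with a packing of width $W_i$ and height at most $(1+\eps)T$.
\item Each $J_g$ comes with a packing of width $V_g$ and height at most $(1+\rho)L_gT$.
\item $\area(R)\le\eps W_1T$.
\item If $F\le\hmax/4$, then the items of $I_1$ that are higher than $T-F$ have total width at most $W_1/2$.
\end{enumerate}
\end{definition}

Property (D4) addresses the following difficulty.
Suppose that strip~$1$ is filled by items of height close to $T$ and also has to take a very flat item of full width.
Then even one thin residual item of height $T$ might not fit.
By (D4), there are enough items that leave room for both.

Theorem~\ref{thm:main} follows from the next two lemmas.

\begin{lemma}\label{lem:draft}
For every $\rho$ there is a number $L_0(\rho)\ge2/\rho$ such that, for all constants $L\ge L_0(\rho)$, $K$ and $\eps$, a draft can be computed in time $\Oh(n+N)$.
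\end{lemma}

\begin{lemma}\label{lem:repack}
Let $\rho=1/10$, $L\ge20$, $K=12L+2$ and $\eps=\alpha/160$, where $\alpha=12^{-41}$.
Given a draft, a packing of all items with height at most $2T$ can be computed in time $\Oh(n+N)$.
\end{lemma}

The rest of this section proves Lemma~\ref{lem:repack}.
We avoid sorting by means of \emph{size classes}.
Let $1/\eta$ be a constant integer.
Any $n$ numbers in $[\eta a/n,a]$ can be divided in time $\Oh(n)$ into $\Oh(\log n)$ intervals, such that numbers in one interval differ by a factor of at most $1+\eta$.
Indeed, the interval of $x$ can be read from a table of size $\Oh(n)$ at position $\lfloor nx/(\eta^2a)\rfloor$.

Steinberg~\cite{Steinberg} showed that rectangles with widths at most $a$ and heights at most $b$ can be packed into an $a\times b$ rectangle in polynomial time if twice their area is at most $ab-(2w_{\max}-a)_+(2\hmax-b)_+$.
Here $w_{\max}$ and $\hmax$ are their largest width and height.
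With some slack, linear time is enough.

\begin{lemma}\label{lem:steinberg}
Let $\sigma>0$ be a constant.
Consider at most $n$ items with widths at most $a$, heights at most $b$ and total area at most $(1/2-\sigma)ab$.
If all widths are at most $a/2$ or all heights are at most $b/2$, then the items can be packed contiguously into an $a\times b$ rectangle in time $\Oh(n)$.
\end{lemma}

\begin{proof}
By symmetry, let all widths be at most $a/2$.
Choose $\eta\le\sigma/5$.
Raise the widths to at least $\eta a/n$ and the heights to at least $\eta b/n$.
Then round each width and each height up to the largest one in its size class.
The area is now at most $(1+\eta)^2(1/2-\sigma+2\eta)ab\le ab/2$, and there are $\Oh(\log^2n)$ different shapes.

Glue the items of shape $w\times h$ into rows of $\lfloor a/(2w)\rfloor$ items, and these rows into blocks of $\lfloor b/h\rfloor$ rows.
A complete block has area at least $ab/8$, so there are at most four of them in total.
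The other items of one shape form at most two rectangles: an incomplete block of complete rows, and an incomplete row.
We get $\Oh(\log^2n)$ rectangles of width at most $a/2$, height at most $b$ and total area at most $ab/2$.
Steinberg's algorithm packs them in time $(\log n)^{\Oh(1)}$.
\end{proof}

From now on, we scale the heights so that $T=1$.

\subsection*{The groups}

Cutting a packing along some levels splits it into \emph{segments}, which consist of the items between two consecutive cuts, and one row of crossing items for each cut.

For $g\ge2$, we cut the packing of $J_g$ along the even levels.
This gives $p\le0.55L_g+1$ segments of height at most $2$ and at most $p-1$ rows of height at most $1$.
We use one strip for each segment and one strip for every two rows.
The number of strips needed is at most
\[
1.5p\le0.825L_g+1.5\le0.9075L_{g-1}+1.5\le L_{g-1}.
\]
All strips of group $g-1$ have width at least $V_g$, so we can place $J_g$ there.

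It remains to place $J_1$, which exists only if $N>K$.
Cutting its packing along the integer levels gives at most $4L$ segments and rows, each of height at most $1$.
We make room for them in the leading strips.
For $k=1,\dots,4L$, cut the packing in strip $3k+2$ along the level $(1+\eps)/2$.
Put the two segments on top of the packings in the strips $3k$ and $3k+1$, which then have height at most $3(1+\eps)/2\le2$.
Lower the row to the floor of strip $3k+2$.
The upper half of this strip is now empty and takes one piece of $J_1$.

These steps do not touch the strips $1$ and $2$.

\subsection*{The residual items}

We place $R$ using only the strips $1$ and $2$.

\medskip\noindent\emph{Case 1: $W_2\le W_1/2$ and $F>\alpha$.}
We repack $I_1\cup R$ from scratch in strip $1$.
This set contains all items wider than $W_1/2$, and we stack them on the floor.
The stack has height $H\le1$ and area at least $(H/2+0.4F)W_1$.
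The other items have width at most $W_1/2$, height at most $1\le2-H$, and total area at most
\[
(1+2\eps-H/2-0.4\alpha)W_1\le(1/2-\alpha/10)(2-H)W_1 .
\]
By Lemma~\ref{lem:steinberg}, they fit above the stack.

\medskip\noindent\emph{Case 2: $W_2>W_1/2$ or $F\le\alpha$.}
We choose a strip $s$ in which we will free a column above level $1$.
\begin{itemize}
\item If $W_2>W_1/2$, put $s=2$ and $f=0$.
\item Otherwise, put $s=1$ and $f=F\le\alpha$.
Remove all items wider than $0.9W_1$ from $I_1$ and $R$.
They will form a stack of height $f$ on the floor of strip $1$.
\end{itemize}
Let $W=W_s\ge W_1/2$.
We have:
\begin{equation}\label{eq:high}
\text{the items of $I_s$ higher than $1-f$ have total width at most $W/2$.}
\end{equation}
For $s=2$ there are no such items.
For $s=1$ this is (D4), unless $\hmax<4F\le4\alpha$, in which case there are again no such items.
We also move the items of $I_s$ that are narrower than $\eps W_1/n$ to $R$.
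After this, $\area(R)\le2\eps W_1$.

\smallskip\noindent\emph{Step 1: Four sets of items.}
All items of $I_s$ higher than $3/4$ cross level $1/2$, so their total width is at most $W$.
Hence, among the $40$ values $\theta=12^k\alpha$ with $0\le k\le39$, there is one for which the items of $I_s$ with height in $(1-12\theta,1-\theta]$ have total width at most $W/40$.
We fix this $\theta$ and partition $I_s\cup R$ as follows.
\begin{itemize}
\item $X$ consists of the items of $I_s$ with height in $(1-12\theta,1-\theta]$ and the items of $R$ higher than $\theta$.
Its total width is at most $W/40+2\eps W_1/\alpha\le W/20$.
\item $B$ consists of the other items of $R$ and the items of $I_s$ that end at or below level $2\theta$ or start at or above level $1-\theta$.
They have height at most $2\theta$, and $\area(B)\le(3\theta+\eps)W+2\eps W_1\le4\theta W_1$.
\item $U$ consists of the items of $I_s$ higher than $1-\theta$.
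Let $x$ be its total width.
\item $I'$ consists of the remaining items of $I_s$.
They have height at most $1-12\theta$.
\end{itemize}

\smallskip\noindent\emph{Step 2: Separating $U$ from $I'$.}
Every item of $U$ covers all levels in $[2\theta,1-\theta]$, and every item of $I'$ meets the interior of this interval.
It follows that $I'$ can be packed in width $W-x$ without changing any level.

For MCS, an item of $I'$ that is present at some level is also present at the nearest level in $[2\theta,1-\theta]$, together with all of $U$.
For MSP, no item of $I'$ lies above or below an item of $U$.
So we can delete the vertical slabs occupied by $U$ and close the gaps.
This takes linear time: the slabs have width at least $\eps W_1/n$, so the shifts can be read from prefix sums over $\Oh(n)$ buckets of this width.

We lift $I'$ by $f$ and place $U$ beside it as a row on level $f$.
All these items end at or below level $1+2\alpha$.

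\smallskip\noindent\emph{Step 3: Freeing the margin.}
The \emph{margin} is the rightmost part of strip $s$ of width $W/20$.
We remove a set $Y\subseteq I'$ so that the margin is empty above level $1$.
For MCS, this means that at least $W/20$ machines are idle from time $1$ on.

Suppose that $x>3W/4$.
By \eqref{eq:high}, the items of $U$ with height at most $1-f$ have total width more than $W/4$.
We put $U$ to the right of $I'$, with these items rightmost.
They end at or below level $1$, so we can take $Y=\emptyset$.

Suppose that $x\le3W/4$.
We put $U$ to the left of $I'$.
Every item of $I'$ starts below level $1-\theta+f\le1$, so those that end above level $1$ cross it.
Let $Y$ be the set of these crossing items that reach into the margin.
(For MCS, arrange the crossing items side by side to the right of $U$ in any order, and define $Y$ in the same way.)
The total width of $Y$ is at most $W$, and all but at most one of its items lie within the margin.
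For $s=1$, the total width is therefore at most $0.05W_1+0.9W_1=0.95W_1$.

\smallskip\noindent\emph{Step 4: Placing $X$, $Y$ and $B$.}
We place $X$ as a row on level $1$ in the margin.
In strip $1$, consider the region above level $1+2\alpha$, without the margin if $s=1$.
It is empty and has width at least $0.95W_1$, and each item of $B$ fits into this width.
We place $Y$ as a row at the bottom of the region.
By Lemma~\ref{lem:steinberg} with $\sigma=1/20$, the set $B$ fits on top of $Y$ within height $10\theta$.
The total height is at most
\[
1+2\alpha+(1-12\theta)+10\theta\le2 .
\]

All steps take linear time, so Lemma~\ref{lem:repack} is proved.

\section{Finding a Draft}\label{sec:draft}

In this section, we prove Lemma~\ref{lem:draft}.
We divide the items into $\Oh(\log^3n)$ cells of similar items.
Next, we guess a constant number of containers for the leading strips, and a linear program distributes the cells among the containers and the groups.
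Only the first and the last step handle individual items.

We put $\tau=\rho/10$ and choose $\eta\le\rho/100$, with $1/\eta$ integral, to be a sufficiently small multiple of $\eps/K$.
Let $C=C(\eta)$ be the constant of Lemma~\ref{lem:containers} below, and put
\[
\lambda=\eta/C,\qquad D=K/\lambda,\qquad M=14D/\eta .
\]

\subsection{Simplify}

Items with $w(j)\le\eta W_1/n$ or $h(j)\le\eta\hmax/n$ go to $R$.
Their total area is at most $\eta W_1\hmax$.
The other items are divided into $\Oh(\log^2n)$ \emph{classes} according to the size classes of their width and their height.
Within a class, the widths differ by a factor of at most $1+\eta$, and so do the heights.

The \emph{rank} of an item is its position in its class in the order of non-increasing width, with ties broken by index.
We divide each class into \emph{batches} of consecutive ranks.
Each of the first $M$ items forms a batch of its own.
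If $r\ge M$ items have been put into batches, the next $\lfloor r/M\rfloor$ items form the next batch.
A batch of $q$ items is in turn divided, in the order of non-increasing height, into at most $M$ \emph{cells} of $\lceil q/M\rceil$ items.
The last batch of a class and the last cell of a batch may be smaller.
Let $\hw_c$ and $\hh_c$ be the largest width and the largest height in cell $c$.

There are $\Oh(\log^3n)$ cells, and they can be found without sorting.
We first split a class at the ranks that are powers of two, starting with the largest, which takes linear time by selection.
Each resulting part meets $\Oh(M)$ batches, so a constant number of further selections per part finds the batches.
A constant number of selections per batch finds the cells.

\subsection{Containers}

For a set $J$ of items of width at most $V$, let $\FRAC_V(J)$ be the smallest height of a packing of width $V$ when the items may be cut horizontally into slices that are placed independently.
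It is a lower bound for the height of a packing in either sense.
We use the theorem of Kenyon and R\'emila in the following form, which is what their analysis proves (see also~\cite[Lemma~1]{HIYZ}).

\begin{lemma}[See \cite{KR}]\label{lem:KR}
For every $\xi>0$, there is a constant $\gamma(\xi)\geq 2$ such that every set $J$ of items of width at most $V$ and height at most $h$ has a contiguous packing of width $V$ and height at most $(1+\xi)\FRAC_V(J)+\gamma(\xi)h$.
\end{lemma}

Their algorithm sorts the items by width and by height, solves a linear program whose size depends only on $\xi$, and places the items greedily.
For constant $\xi$ and sorted input, it runs in linear time.

A \emph{container} is an $a\times b$ rectangle of one of three kinds.
A \emph{stack} holds items of width at most $a$ and total height at most $b$.
A \emph{row} holds items of height at most $b$ and total width at most $a$.
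A \emph{box} holds items of width at most $\eta a$, height at most $\eta b$ and total area at most $ab$.
Containers are packed as if they were items.

\begin{lemma}\label{lem:containers}
For every $\eta>0$, there is an integer $C$ with the following property, for both MCS and MSP.
Suppose that a set of items has a packing of width $W$ and height $Z$.
Then, after deleting items of total area at most $\eta WZ$, the rest can be distributed among at most $C$ containers which have a packing of width $W$ and height $(1+\eta)Z$.
\end{lemma}

\begin{proof}
For MSP, this is the Resource Augmentation Packing Lemma of G\'alvez et al.~\cite[Lemma~55]{GGHIKW}, which builds on~\cite{JS}.
It states that, for arbitrary profits and every $\xi>0$, items carrying a $1-\Oh(\xi)$ fraction of the profit fit into $\Oh_\xi(1)$ such containers within height $(1+\xi)Z$, the items in a box being at most a $\xi$ fraction of it in both directions.
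We take the areas as profits.

For MCS, we reduce to this case.
Let $1/\xi\ge2$ be an integer and put $\kappa=\xi^2/\gamma(\xi)$.
For some $\delta\in\{1,\kappa,\dots,\kappa^{1/\xi-1}\}$, the items with height in $(\kappa\delta Z,\delta Z]$ have area at most $\xi WZ$.
We delete them, and call the higher items long and the lower ones short.
Stretch the packing by the factor $1+2\xi$, and draw lines at the multiples of $u=\xi\delta Z$.
They divide the strip into layers.

The stretched interval of a long item $j$ has length at least $h(j)+2u$.
So it contains an interval of length at least $h(j)$ that starts and ends on a line.
Long items with the same such interval form one row.
We delete the short items whose stretched interval crosses a line.
There are at most $2/(\xi\delta)$ lines, so these items have area at most $2\kappa WZ/\xi\le\xi WZ$.

Consider a layer, and let $V$ be the width that the rows leave free in it.
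The set $J$ of its short items satisfies $\FRAC_V(J)\le u$.
By Lemma~\ref{lem:KR}, $J$ has a contiguous packing of width $V$ and height $(1+\xi)u+\gamma(\xi)\kappa\delta Z=(1+2\xi)u$.
We apply the statement for MSP, with accuracy $\xi$, to this packing, and enlarge all layers by the factor $(1+\xi)(1+2\xi)$.
In total, the height is $(1+\Oh(\xi))Z$, the deleted area is $\Oh(\xi)WZ$, and the number of containers is bounded in terms of $\xi$.
A small enough $\xi$ proves the claim.
\end{proof}

\subsection{The Guesses and the Linear Program}

The \emph{admissible widths} are the values $\hw_c$ and the values $(1+\eta)^k\eta W_1/n\le W_1$ for integers $k\ge0$.
The \emph{admissible heights} are the values $\hh_c$ and the values $(1+\eta)^k\eta\hmax/n\le2n\hmax$.
A \emph{guess} consists of
\begin{itemize}
\item a number $T_0=(1+\eta)^k\max\{\hmax,H\}\le n\hmax$, for an integer $k\ge0$,
\item at most $2C$ containers of admissible width and height for each leading strip, and
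\item at most $1/\lambda$ items of rank at most $M$ for each leading strip, called its \emph{singles}. No item is chosen twice.
\end{itemize}
We require that the containers and singles of each leading strip $i$ have a packing of width $W_i$ and height at most $(1+\eta)^2T_0$.
Their number is constant, so exhaustive search decides this, and finds the packing, in constant time.
There are $(\log n)^{\Oh(1)}$ guesses.

The \emph{value} $T$ of a guess is defined as follows.
If $F>\hmax/4$, then $T=T_0$.
Otherwise, $T$ is the least number that is at least $T_0$ and for which the singles and rows of strip $1$ that are higher than $T-F$ have total width at most $W_1/4$.

The items that are not singles have to be sent to \emph{destinations}, namely the containers, the set $R$ and the groups.
The following table says when a cell $c$ \emph{fits} a destination $d$.
For containers and for $R$, it also defines a load $\ell_{c,d}$ per item and a capacity $u_d$.
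The containers have size $a\times b$ and belong to strip $i$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
$d$ & $c$ fits $d$ if & $\ell_{c,d}$ & $u_d$\\ \hline
stack & $\hw_c\le a$, \ $\hh_c\le b$, \ $\hw_c\hh_c\le2\lambda W_iT_0$ & $a\hh_c$ & $(1+\eta)^4ab$\\
row & $\hw_c\le a$, \ $\hh_c\le b$, \ $\hw_c\hh_c\le2\lambda W_iT_0$ & $\hw_cb$ & $(1+\eta)^4ab$\\
box & $\hw_c\le2\eta a$, \ $\hh_c\le2\eta b$ & $\hw_c\hh_c$ & $(1+\eta)^4ab$\\
$R$ & $\hw_c\hh_c\le3K\eta W_1T_0$ & $\hw_c\hh_c$ & $3K\eta W_1T_0$\\
group $g$ & $\hw_c\le V_g$ & &
\end{tabular}
\end{center}

A cell is \emph{wide} for group $g$ if $\tau V_g<\hw_c\le V_g$.
A \emph{configuration} for $g$ is a multiset $P$ of wide cells with $\sum_cP(c)\hw_c\le V_g$, where $P(c)$ is the multiplicity of $c$.
It has fewer than $1/\tau$ elements.
Let $n_c$ be the number of items in $c$ that are not singles, and let $Z_g=(1+\eta)^3L_gT_0$.
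The linear program of the guess has a variable $y_{c,d}\ge0$ whenever $c$ fits $d$, and a variable $x_{P,g}\ge0$ for each configuration:
\begin{align}
\textstyle\sum_dy_{c,d}&=n_c&&\text{for all cells $c$,}\label{lp:all}\\
\textstyle\sum_c\ell_{c,d}\,y_{c,d}&\le u_d&&\text{for all containers $d$ and for $d=R$,}\label{lp:load}\\
\textstyle\sum_Px_{P,g}&\le Z_g&&\text{for all groups $g$,}\label{lp:height}\\
\textstyle\sum_PP(c)\,x_{P,g}&\ge\hh_c\,y_{c,g}&&\text{for all $g$ and all $c$ that are wide for $g$,}\label{lp:cover}\\
\textstyle\sum_c\hw_c\hh_c\,y_{c,g}&\le V_gZ_g&&\text{for all groups $g$.}\label{lp:area}
\end{align}

This program has $(\log n)^{\Oh(1)}$ variables and constraints.
Omit the groups that no cell fits, and divide widths by $W_1$ and heights by $\hmax$.
Then all non-zero numbers in the program lie between $n^{-\Oh(1)}$ and $n^{\Oh(1)}$.
We round the non-integral ones to $\Oh(\log n)$ bits, by a factor of at most $1+\eta$, in the direction that relaxes their constraint.
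The rounded program can be solved in time $(\log n)^{\Oh(1)}$.
It is feasible if the original one is.
Conversely, after scaling the variables $x_{P,g}$ by $1+\eta$, each of its solutions satisfies \eqref{lp:all}--\eqref{lp:area} with $u_d$ and $Z_g$ increased by the factor $(1+\eta)^2$.

\subsection{A Feasible Guess}

Widths cannot simply be rounded up, since a tiny increase may prevent two items from standing side by side.
In the next proof, the items for which rounding matters are instead moved to the places of wider items of their class.

\begin{lemma}\label{lem:feasible}
There is a guess of value $T\le\OPT$ whose linear program is feasible.
\end{lemma}

\begin{proof}
Choose $T_0$ with $T_0\le\OPT<(1+\eta)T_0$, and fix an optimal solution.
We call an item a \emph{leading item} or a \emph{group item} according to its strip in this solution.

\smallskip\noindent\emph{Step 1: The guess.}
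Apply Lemma~\ref{lem:containers} with $Z=\OPT$ to the items of each leading strip $i$ that belong to some cell.
Take each item of area more than $\lambda W_i\OPT$ out of its stack or row, and let it occupy a separate part of that container.
We call these items \emph{large}; there are at most $1/\lambda$ of them per strip.
If $F\le\hmax/4$, split each row of strip $1$ into one row with the items higher than $\OPT-F$ and one with the others.
Shrink every row to the bounding rectangle of its items, and drop empty containers.
In total, there are at most $D$ containers and at most $D$ large items.

The guess consists of these containers, with both dimensions rounded down to the nearest admissible value, and of the large items of rank at most $M$ as singles.
The rounding loses a factor of at most $1+\eta$ in each dimension.
The required packings exist because $(1+\eta)\OPT\le(1+\eta)^2T_0$.

\smallskip\noindent\emph{Step 2: The value.}
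We may assume $F\le\hmax/4$.
Call the items that define $F$ \emph{very wide}.
In the optimal solution, they occupy levels of total measure $F$ in strip $1$.
An item of this strip that is higher than $\OPT-F$ is not very wide, since its height exceeds $F$.
It crosses level $\OPT/2$ and shares a level with a very wide item.

Consider those that share a level below $\OPT/2$ with a very wide item.
They are all present at the topmost levels below $\OPT/2$ that are occupied by a very wide item.
Hence their total width is at most $W_1/10$.
The same argument applies above $\OPT/2$.
So the items higher than $\OPT-F$ in strip $1$ have total width at most $W_1/5$.
By construction, this also bounds the width of the singles and rows higher than $\OPT-F$.
Therefore $T\le\OPT$.

\smallskip\noindent\emph{Step 3: Few items are irregular.}
A cell is \emph{split} if, for one of the containers with its dimensions $a\times b$ before rounding, the cell contains both an item of width at most $a$ and a wider one, or both an item of height at most $b$ and a higher one.
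An item is \emph{irregular} if it is large or belongs to a split cell, and \emph{regular} otherwise.
Items of rank at most $M$ form cells of their own, so the irregular ones among them are exactly the singles.

Consider a batch that is preceded by $r\ge M$ items of its class.
We claim that this batch and the earlier ones together contain at most $6Dr/M$ irregular items.
These batches have at most $r/M$ items each and at most $2r$ items in total.
A width $a$ splits cells of at most one batch, and so affects at most $r/M$ items.
A height $b$ splits at most one cell in each batch.
If the batch has $q$ items, this requires $q>M$, so the cell has at most $2q/M$ items.
Thus $b$ affects at most $4r/M$ items.
Finally, there are at most $D\le Dr/M$ large items.
This proves the claim.

\smallskip\noindent\emph{Step 4: Moving items.}
A \emph{host} is a group item or a regular leading item.
A \emph{mover} is an item of rank greater than $M$ that is a group item or irregular.
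An item can be both.
We distribute each mover fractionally among the hosts in strictly earlier batches of its class.
A group item of rank greater than $M$ may receive a total weight of $1+\eta$, and every other host a total weight of $\eta$.

Such a distribution can be found greedily, batch by batch.
To see this, consider a batch preceded by $r\ge M$ items, and let $k$ be the number of group items with rank in $(M,r]$.
By Step~3, the number of movers in this batch and the earlier ones is at most
\[
k+r/M+6Dr/M\le k+7Dr/M=k+\eta r/2 .
\]
The hosts in the earlier batches can receive at least $k+\eta(r-6Dr/M)\ge k+\eta r/2$.

If a mover from cell $c$ is given to the host $j$, then $\hw_c\le w(j)$ and $\hh_c\le(1+\eta)h(j)$.

\smallskip\noindent\emph{Step 5: The solution of the linear program.}
Every item that is not a single is covered by exactly one of the following rules, which gives \eqref{lp:all}.
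\begin{itemize}
\item A regular leading item is sent to its container, or to $R$ if Lemma~\ref{lem:containers} deleted it.
\item A group item of rank at most $M$ is sent to its group.
\item A fraction of a mover is sent to the group of its host if the host is a group item, and to $R$ otherwise.
\end{itemize}

Let a regular item of cell $c$ lie in a stack or row of size $a\times b$.
Since $c$ is not split, $\hw_c\le a$ and $\hh_c\le b$.
The values $\hw_c$ and $\hh_c$ are admissible, so these inequalities survive the rounding of the container.
Moreover, $\hw_c\hh_c\le(1+\eta)^2\lambda W_i\OPT\le2\lambda W_iT_0$, so $c$ fits.
For a box, $c$ fits because $(1+\eta)^2\le2$.
Constraint \eqref{lp:load} holds for all containers, since each dimension of an item or a container changes by a factor of at most $1+\eta$.

Every regular leading item has area at most $\eta W_1\OPT$, so all cells sent to $R$ fit.
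The deleted items have total area at most $\eta KW_1\OPT$.
The leading hosts have total area at most $KW_1\OPT$, and each receives weight at most $\eta$.
So the load of $R$ is at most $2(1+\eta)^2\eta KW_1\OPT\le3K\eta W_1T_0$.

Finally, put the optimal packings of the strips of group $g$ on top of each other and stretch them by the factor $(1+\eta)^2$.
The result has width at most $V_g$ and height at most $Z_g$.
Each item $j$ in it accounts for a weight of at most $1+\eta$, including itself if its rank is at most $M$.
This weight consists of rectangles $\hw_c\times\hh_c$ with $\hw_c\le w(j)$ and $\hh_c\le(1+\eta)h(j)$.
Their slices fit into the stretched place of $j$.
Reading off the wide cells at each level gives values $x_{P,g}$ that satisfy \eqref{lp:height} and \eqref{lp:cover}, and comparing areas gives \eqref{lp:area}.
\end{proof}

\subsection{Placing the Items}

Among the guesses whose rounded program is feasible, we take one of least value $T$.
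By Lemma~\ref{lem:feasible},
\[
\max\{\hmax,H\}\le T_0\le T\le\OPT .
\]
Let $(x,y)$ be the solution of its program.

\paragraph{Rounding.}
For each container $d$ and for $d=R$, order the cells by non-increasing load $\ell_{c,d}$.
Split each group $g$ into separate destinations, one for each value of $\lfloor\log_{1+\tau}(\hmax/\hh_c)\rfloor$.
In each of these, order the cells by non-increasing $\hw_c$.

There is an integral solution $y'$ of \eqref{lp:all} that uses only pairs with $y_{c,d}>0$ and satisfies
\begin{equation}\label{eq:prefix}
\sum_{c\in S}y'_{c,d}\le\Big\lceil\sum_{c\in S}y_{c,d}\Big\rceil
\qquad\text{for every $d$ and every prefix $S$ of its order.}
\end{equation}
Indeed, represent each destination by a path to a common sink.
Its cells enter the path in the given order, and its arcs have the right-hand sides of \eqref{eq:prefix} as capacities.
Then $y$ is a feasible flow for the supplies $n_c$, so there is also an integral one.
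It can be found in time $(\log n)^{\Oh(1)}$.
We hand out the items of each cell according to $y'$.

In each destination, we set aside the first item in its order.
The other items satisfy \eqref{eq:prefix} without the ceiling.
So they can be matched fractionally into the amounts $y_{c,d}$, each to cells that come no later than its own.
In particular, for a container and for $R$, their load is at most $(1+\eta)^2u_d$.

\paragraph{Leading strips.}
We fill each stack and each row with these items until the next one would raise the load above $ab$.
We do the same for each box with the bound $(1-4\eta)ab$.
The rectangles $\hw_c\times\hh_c$ in a box have width at most $2\eta a$, height at most $2\eta b$ and total area at most $(1-2\eta)^2ab$.
Hence Next Fit Decreasing Height packs them~\cite{CGJT}, and the required order is given by the cells.
Together with the singles, this yields (D1), as $(1+\eta)^2\le1+\eps$.

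The items of a container that are not placed go to $R$.
They are the item that was set aside, the first item that did not fit, and further items of total area $\Oh(\eta)ab$.
The two exceptional items have area at most $2\lambda W_iT_0$ each in a stack or row, and at most $4\eta^2ab$ each in a box.
Strip $i$ has at most $2C=2\eta/\lambda$ containers, and their total area is $\Oh(W_iT_0)$.
So it contributes area $\Oh(\eta)W_iT_0$ to $R$.
The items assigned to $R$ by $y'$ have area at most $3u_R$.
Altogether, $\area(R)=\Oh(K\eta)W_1T$ with an absolute constant, and our choice of $\eta$ yields (D3).

For (D4), let $F\le\hmax/4$, so that $T-F\ge3T/4$.
The items of $I_1$ higher than $T-F$ that are singles or lie in rows have total width at most $W_1/4$, by the definition of $T$.
No such item lies in a box.
Each stack contains at most one, and its width is at most $2\lambda W_1T_0/(3T/4)\le3\lambda W_1$.
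So the total width is at most $W_1/4+6\eta W_1\le W_1/2$.

\paragraph{Groups.}
Let $J_g$ be the set of all items assigned to group $g$, including those set aside.
We treat an item of cell $c$ as a rectangle $\hw_c\times\hh_c$.
Put $Z_g'=(1+\eta)^2Z_g$.

The amounts $y_{c,g}$ have a fractional packing of width $V_g$ and height $Z_g'/(1-\tau)$.
To obtain it, lay out the configurations according to $x$, and greedily add slices of the cells that are not wide.
If some of these did not fit, every level would be filled to more than $(1-\tau)V_g$, contrary to \eqref{lp:area}.

Apart from the items set aside, each item of $J_g$ is matched to rectangles that are at least as wide and lower by a factor of at most $1+\tau$.
The items set aside have total height at most $\hmax\sum_{k\ge0}(1+\tau)^{-k}\le2\hmax/\tau$.
Thus
\[
\FRAC_{V_g}(J_g)\le\frac{(1+\tau)(1+\eta)^5}{1-\tau}\,L_gT+\frac{2\hmax}{\tau}.
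\]
We apply Lemma~\ref{lem:KR} with $\xi=\tau$; the sorted orders are again given by the cells.
Since $\tau=\rho/10$ and $\eta\le\rho/100$, the resulting height is at most $(1+\rho/2)L_gT+\gamma'\hmax$, where $\gamma'=\gamma(\tau)+4/\tau$.
This yields (D2) if $L\ge L_0(\rho):=2\gamma'/\rho$.
Note that $L_0(\rho)$ depends on neither $K$ nor $\eps$.

\subsection{Summary}

The algorithm performs the following steps.
\begin{enumerate}
\item Compute the leading strips, the groups and the cells. This takes time $\Oh(n+N)$.
\item For each guess, compute its value and solve its linear program. Keep a feasible guess of least value, and round its solution. This takes time $(\log n)^{\Oh(1)}$.
\item Fill the containers and pack the sets $J_g$. This takes time $\Oh(n)+(\log n)^{\Oh(1)}$.
\end{enumerate}
For every constant $k$, we have $(\log n)^k\le n+\Oh_k(1)$.
So the total running time is $\Oh(n+N)$, which proves Lemma~\ref{lem:draft}.
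Applying it with the parameters of Lemma~\ref{lem:repack} and $L=\lceil L_0(1/10)\rceil$ gives a packing of height at most $2T\le2\OPT$.
This completes the proof of Theorem~\ref{thm:main}.

\section{An AEPTAS for Arbitrary Widths}\label{sec:aeptas}

To prove Theorem~\ref{thm:aeptas}, we show how to reach the height $(1+3\rho)\OPT+\hmax$ for any $\rho\in(0,1/10]$.
We compute a draft with $L=\lceil L_0(\rho)\rceil$, $K=\lceil2L/\rho\rceil+1$ and $\eps=\rho/4$.
This time, when we cut a packing, each item stays with the part in which it starts.
This adds at most $\hmax$ to the height of each part.

For $g\ge2$, the packing of $J_g$ has height at most $(1+\rho)^2L_{g-1}T$.
We cut it into $L_{g-1}$ equal parts and put them into the strips of group $g-1$.
Each has height at most $(1+\rho)^2T+\hmax$.

The packing of $J_1$, if it exists, has height at most $2LT$.
We cut it into $K-1$ equal parts, each of height at most $\rho T+\hmax$, and put them on top of the packings in the strips $2,\dots,K$.

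The items of $R$ higher than $\rho T/2$ have total width at most $W_1/2$ by (D3), so they form one row.
The other items of $R$ fit into a $W_1\times\rho T$ rectangle by Lemma~\ref{lem:steinberg}.
We put both on top of the packing in strip $1$.

Every strip now has height at most $(1+3\rho)T+\hmax$, and $T\le\OPT$.
This proves Theorem~\ref{thm:aeptas}.

\section{Conclusion}

We have shown that MCS and MSP admit the ratio $2$ in linear time, for any number of clusters or strips and for any sizes.
Two questions remain.
The first concerns the constants.
Our algorithm is not practical, and we did not find a $2$-approximation with small constants for all $N$, even for identical clusters.
The best absolute ratio known for such an algorithm is $9/4$~\cite{EJOP}.
The second concerns $N=1$, where the lower bound of $2$ does not apply.
It would be interesting to know whether the ratios $5/3+\eps$ for Strip Packing and $3/2+\eps$ for Parallel Task Scheduling can also be reached in linear time.

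\end{document}
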